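\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Coupling fidelity for arbitrary passive terminations of a chaotic cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scattering fidelity of a chaotic cavity is calculated for an arbitrary change of a passive linear network attached to finitely many antennas. The networks before and after the change may both be lossy and nonreciprocal, their coupling matrices need not commute, and the measuring antennas may take part in the change. All two-point correlation functions of the $S$-matrix are given by the Verbaarschot-Weidenm\"uller-Zirnbauer (VWZ) integral with a new, explicit channel factor. The effective transmission coefficient of K\"ober et al.\ [Phys.~Rev.~E \textbf{82}, 036207 (2010)] is a special case. For a gyrator, which breaks time-reversal symmetry locally, the long-time tail and the weak-coupling decay are obtained in closed form.
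\end{abstract}

\maketitle

\section{Introduction}

Fidelity measures how fast two time evolutions separate when their Hamiltonians differ \cite{gor06}. With microwaves it is accessible as scattering fidelity, a normalized cross-correlation function of $S$-matrix elements \cite{sch05}. Its decay depends on the kind of perturbation. Global perturbations lead to Gaussian or exponential decay, known exactly from random matrix theory (RMT) \cite{sto04}, whereas local ones lead to algebraic decay \cite{hoe08}.

K\"ober et al.\ \cite{koe10} changed the termination of one antenna and measured at another. They showed that the resulting \emph{coupling fidelity} follows from the VWZ integral \cite{ver85} once the transmission coefficient of the varied antenna is replaced by a complex effective one. Gorin and L\'opez V\'azquez \cite{gor13} used several such coefficients to treat real symmetric perturbations of closed systems, and connected the result with the parametric level correlations of Ref.~\cite{mar03}. Both fidelity calculations require that the perturbations of the two systems be diagonal in one real basis.

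This condition fails for an absorbing antenna that is slightly displaced. More importantly, it excludes circulators, isolators and gyrators, whose coupling matrices are not symmetric. Such elements are the usual means of breaking time-reversal symmetry in microwave networks \cite{che21}, and a single circulator is known to give only an incomplete crossover to unitary statistics \cite{net26}. Exact results for partial symmetry breaking exist for $S$-matrix correlations \cite{plu95,die09} and for fidelity \cite{sto06,koh11}, but they assume a global perturbation, namely a Gaussian antisymmetric matrix of full rank. We are not aware of a corresponding result for a few nonreciprocal elements of arbitrary strength. A recent review of the field is Ref.~\cite{fyo26}.

In the present paper we solve the problem for any two passive perturbations of finite rank. The model is defined in Sec.~\ref{sec:model}. Section~\ref{sec:theory} contains the general formula and its reduction for two-port terminations. It is applied in Sec.~\ref{sec:results} to a displaced antenna, a circulator and a gyrator, and Sec.~\ref{sec:concl} concludes. The derivations are given in the appendices.

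\section{Model}
\label{sec:model}

The closed cavity is described by an $N\times N$ matrix $H$ from the Gaussian orthogonal ensemble (GOE), with semicircle radius 2. We work near $E=0$, where the mean level spacing is $\Delta=\pi/N$. The two systems to be compared are
\begin{equation}\label{eq:Heff}
H_{\rm eff}=H-iV\Lambda V^T,\qquad H'_{\rm eff}=H-iV\Lambda' V^T .
\end{equation}
Here $V$ is a real $N\times M$ matrix with orthonormal columns, and $N\to\infty$ at fixed $M$. The complex $M\times M$ matrices $\Lambda$ and $\Lambda'$ are restricted only by passivity, $\Lambda+\Lambda^\dag\ge0$ and $\Lambda'+\Lambda'^\dag\ge0$. Any two passive perturbations of finite rank can be written in this way, by letting $V$ span the real and imaginary parts of all their rows and columns. A termination is reciprocal if $\Lambda=\Lambda^T$.

As in Refs.~\cite{bro95,sav01}, we express everything through the cavity with ideal coupling. Let $K=V^T(E-H)^{-1}V$ and
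\begin{equation}\label{eq:AB}
U(E)=\frac{iK-1}{iK+1},\qquad A=\frac{1-\Lambda}{1+\Lambda},\qquad
B=\left(\frac{1-\Lambda'}{1+\Lambda'}\right)^{\dag}.
\end{equation}
The matrix $U$ is unitary and symmetric, and passivity means $\|A\|,\|B\|\le1$. Physically, $-U$ is the $S$-matrix of the cavity with $M$ matched antennas, and $-A$ is that of the network attached to them. The boundary cases $\|A\|=1$ and $\|B\|=1$ are understood as limits of vanishing loss.

Inserting $iK=(1+U)(1-U)^{-1}$ into $G=V^T(E-H_{\rm eff})^{-1}V=K(1+i\Lambda K)^{-1}$ gives
\begin{equation}\label{eq:R}
iG=\frac{1}{1+\Lambda}+2\,\frac{1}{1+\Lambda}\,R\,\frac{1}{1+\Lambda},\qquad R=U(1-AU)^{-1}.
\end{equation}
The measured $S$-matrix is $S=1-2iW^\dag GW$, where the columns of $W$ describe the measuring channels and $2WW^\dag\le\Lambda+\Lambda^\dag$. The invariance stated in the next section implies $\langle R\rangle=0$, so the fluctuating part of $S$ is
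\begin{equation}\label{eq:Sfl}
S^{\rm fl}=-4W^\dag(1+\Lambda)^{-1}R\,(1+\Lambda)^{-1}W .
\end{equation}
The same equations hold for the primed system, with $B^\dag$ in place of $A$.

For fluctuating quantities $X$ and $Y$, the correlation function in the time domain is defined by
\begin{equation}
\langle X(E+\omega)Y^*(E)\rangle=\int_0^\infty {\rm d}t\;e^{2\pi i\omega t/\Delta}\,\hat C[X,Y^*](t),
\end{equation}
with $t$ in units of the Heisenberg time. The fidelity amplitude \cite{sch05} is then, for $t>0$,
\begin{equation}\label{eq:fid}
f_{ab}(t)=\frac{\hat C[S^{\rm fl}_{ab},S'^{\,\rm fl*}_{ab}]}
{\sqrt{\hat C[S^{\rm fl}_{ab},S^{\rm fl*}_{ab}]\;\hat C[S'^{\,\rm fl}_{ab},S'^{\,\rm fl*}_{ab}]}} .
\end{equation}
By Eq.~(\ref{eq:Sfl}) it suffices to find $\hat C[R_{ab},R'^*_{cd}]$ for all $A$ and $B$. Note that the denominator involves two nonsymmetric matrices even if only one of the systems is nonreciprocal.

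\section{Theory}
\label{sec:theory}

\subsection{VWZ integral}

We use two known properties of the limit $N\to\infty$. The first is Wigner's conjecture, proved by Brouwer, Frahm and Beenakker \cite{bro99}: for any fixed unitary $u$, the joint distribution of $U(E)$ at any finite set of energies is invariant under
\begin{equation}\label{eq:inv}
U(E)\to u\,U(E)\,u^T .
\end{equation}

The second is the VWZ formula \cite{ver85}, see Ref.~\cite{gor05} for its time-domain form. It applies to $A=B=\diag(s_1,\dots,s_M)$ with $0\le s_a<1$. The transmission coefficients are then $T_a=1-s_a^2$, and $S^{\rm fl}_{ab}=-\sqrt{T_aT_b}\,R_{ab}$. With $T=\diag(T_a)$ it reads
\begin{equation}\label{eq:VWZ}
\hat C[R_{ab},R^*_{cd}]=\mathcal I\Big[\mathcal F_0(T)\big\{4\delta_{ab}\delta_{cd}\,s_as_c\Theta_a\Theta_c
+2(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\Pi_{ab}\big\}\Big],
\end{equation}
where
\begin{align}
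\mathcal F_0(T)&=\frac{\det(1-\mu T)}{\sqrt{\det(1+\mu_1T)\det(1+\mu_2T)}},\\
\Theta_a&=\frac{\mu}{1-\mu T_a}+\frac12\sum_{k=1,2}\frac{\mu_k}{1+\mu_kT_a},\\
\Pi_{ab}&=\frac{\mu(1-\mu)}{(1-\mu T_a)(1-\mu T_b)}
+\frac12\sum_{k=1,2}\frac{\mu_k(1+\mu_k)}{(1+\mu_kT_a)(1+\mu_kT_b)} .
\end{align}
The function $\mathcal F_0$ is called the channel factor, and
\begin{equation}\label{eq:I}
\mathcal I[\cdots]=\frac18\int_0^\infty\!{\rm d}\mu_1\int_0^\infty\!{\rm d}\mu_2\int_0^1\!{\rm d}\mu\;
\frac{\mu(1-\mu)|\mu_1-\mu_2|\;\delta\big(t-\mu-\frac{\mu_1+\mu_2}{2}\big)}
{\prod_{k=1,2}\sqrt{\mu_k(1+\mu_k)}\,(\mu+\mu_k)^2}\,[\cdots]
\end{equation}
is the double integral used in Ref.~\cite{koe10}, written in the original VWZ variables. For each $t>0$ it has compact support and finite total weight.

\subsection{Coupling fidelity}

Let $A^{\rm s}=(A+A^T)/2$ and $A^{\rm a}=(A-A^T)/2$. For a $2\times2$ matrix $\sigma$ we put $A[\sigma]=A^{\rm s}\otimes1+A^{\rm a}\otimes\sigma$, and likewise for $B$. With the Pauli matrices $\sigma_k$, and with $z=1\otimes\diag(z_1,z_2)$, $z_k=\sqrt{\mu_k/(1+\mu_k)}$, we define
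\begin{align}
\Phi&=\frac{1}{2[(1+\mu_1)(1+\mu_2)]^{M/2}}\sum_\pm
\det\big(1-A[\sigma_2]\,z\,B[\pm\sigma_2]\,z\big)^{-1/2},\label{eq:Phi}\\
\Psi&=\int_{|\mathbf n|=1}\frac{{\rm d}\mathbf n}{4\pi}\,
\det\big(1-\mu+\mu\,A[\sigma_3]\,B[\mathbf n\cdot\boldsymbol\sigma]\big)^{1/2}.\label{eq:Psi}
\end{align}
The roots are continued from their positive values at $A=0$. The root in Eq.~(\ref{eq:Psi}) is a Pfaffian, so the angular integrand is a polynomial. We also need the operator
\begin{equation}\label{eq:D}
\mathcal D_A=1-\sum_{ij}A^{\rm a}_{ij}\big(\partial^\Phi_{ij}-\partial^\Psi_{ij}\big)
-2\sum_{ijkl}A^{\rm a}_{ij}A^{\rm a}_{kl}\,\partial^\Phi_{il}\,\partial^\Psi_{jk}.
\end{equation}
It acts on a product of two functions of $A$. The symbols $\partial^\Phi_{ij}$ and $\partial^\Psi_{ij}$ mean $\partial/\partial A_{ij}$ applied only to the first and only to the second factor, respectively. The operator $\mathcal D_B$ is defined in the same way.

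Our main result, derived in Appendix~\ref{app:main}, is that for all passive terminations and all indices
\begin{equation}\label{eq:main}
\hat C[R_{ab},R'^*_{cd}](t)=4\,\mathcal I\left[\frac{\partial^2\mathcal F}{\partial A_{ba}\,\partial B_{cd}}\right],
\qquad \mathcal F(A,B)=\mathcal D_A\mathcal D_B\,(\Phi\,\Psi).
\end{equation}
All matrix entries are treated as independent, and the two outer derivatives act on the coefficients of $\mathcal D_A$ and $\mathcal D_B$ as well. The integrand is an explicit algebraic function. It is regular for lossless terminations, because $\|A[\sigma_2]\|=\|A\|$ and $z_k^2\le2t/(1+2t)$. Together with Eqs.~(\ref{eq:Sfl}) and (\ref{eq:fid}), this expresses the coupling fidelity through double integrals for any $M$.

If both terminations are reciprocal, then $\mathcal D_A=\mathcal D_B=1$ and
\begin{equation}\label{eq:Teff}
\mathcal F=\mathcal F_0(T^{\rm eff}),\qquad
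T^{\rm eff}=1-AB=2\,\frac{1}{1+\Lambda}\,(\Lambda+\Lambda'^\dag)\,\frac{1}{1+\Lambda'^\dag}.
\end{equation}
For one varied antenna the corresponding entry of $T^{\rm eff}$ is $2(\lambda+\lambda'^*)/[(1+\lambda)(1+\lambda'^*)]$, the coefficient found in Ref.~\cite{koe10}.

Often the varied network is separate from the other channels, so that $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ with $A_2$ and $B_2$ symmetric. The determinants then factorize, and $\mathcal D_A\mathcal D_B$ acts only on the first block. Hence
\begin{equation}\label{eq:factor}
\mathcal F(A,B)=\mathcal F(A_1,B_1)\,\mathcal F_0(1-A_2B_2).
\end{equation}
For reflection at an unchanged antenna, Eq.~(\ref{eq:VWZ}) therefore holds with the extra factor $\mathcal F(A_1,B_1)$ under the integral. The same is true for transmission between two unchanged, equally coupled antennas if one of the systems is reciprocal. In that case the symmetry $a\leftrightarrow b$ allows both amplitudes to be replaced by their symmetric parts.

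\subsection{Two-port terminations}

For $M=2$ we write $A^{\rm a}=\alpha\epsilon$ and $B^{\rm a}=\beta\epsilon$ with $\epsilon=i\sigma_2$. Let $T_1,T_2$ be the eigenvalues of $1-A^{\rm s}B^{\rm s}$, let $\gamma=\det(AB)-\det(A^{\rm s}B^{\rm s})$, and put
\begin{align}
D_0&=(1-\mu T_1)(1-\mu T_2)+\gamma\mu^2,\nonumber\\
D_1&=(1+\mu_1T_1)(1+\mu_2T_2)+\gamma\mu_1\mu_2,\\
D_2&=(1+\mu_1T_2)(1+\mu_2T_1)+\gamma\mu_1\mu_2 .\nonumber
\end{align}
As shown in Appendix~\ref{app:two}, Eqs.~(\ref{eq:Phi}) and (\ref{eq:Psi}) become
\begin{equation}\label{eq:two1}
\Phi=\frac12\sum_\pm\frac{1}{\sqrt{(D_1\pm\eta)(D_2\pm\eta)}},\qquad \Psi=D_0,
\end{equation}
with $\eta=2\alpha\beta\sqrt{\mu_1\mu_2(1+\mu_1)(1+\mu_2)}$. If at least one of the two terminations is reciprocal, the derivatives combine to
\begin{equation}\label{eq:two2}
\mathcal F=\frac{1}{\sqrt{D_1D_2}}\left[D_0+\gamma\,(\mu+\mu_1)(\mu+\mu_2)\left(\frac1{D_1}+\frac1{D_2}\right)\right].
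\end{equation}
Nonreciprocity then enters through the single number $\gamma$. For $\gamma=0$ one recovers a product of two VWZ channel factors.

\section{Results and Discussion}
\label{sec:results}

We begin with a displaced antenna, $\Lambda=\lambda ee^T$ and $\Lambda'=\lambda'e'e'^T$, where the real unit vectors $e$ and $e'$ enclose an angle $\vartheta$. Then $A=1-\tau ee^T$ and $B=1-\tau'e'e'^T$, with $\tau=2\lambda/(1+\lambda)$ and $\tau'=2\lambda'^*/(1+\lambda'^*)$. The trace and determinant of Eq.~(\ref{eq:Teff}) give
\begin{equation}
T_1+T_2=\tau+\tau'-\tau\tau'\cos^2\vartheta,\qquad T_1T_2=\tau\tau'\sin^2\vartheta .
\end{equation}
A displaced antenna thus acts as two effective channels, whatever its termination. One of them closes at $\vartheta=0$.

Next, let two matched antennas be connected to two arms of an ideal circulator, with a terminator on the third arm. For suitable cable lengths,
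\begin{equation}
A=\begin{pmatrix}0&r\\1&0\end{pmatrix},
\end{equation}
where $r$ is the reflection amplitude of the terminator. The three terminators used in Ref.~\cite{koe10} now produce a reciprocal line ($r=1$), a gyrator ($r=-1$) and an isolator ($r=0$). If the cavity without these two antennas is the reference, then $B=1$ and Eq.~(\ref{eq:two2}) applies with
\begin{equation}
T_1=\frac{1-r}{2},\qquad T_2=\frac{3+r}{2},\qquad\gamma=\frac{(1-r)^2}{4}.
\end{equation}
The autocorrelation function and the cross-correlation between two different terminators follow from Eqs.~(\ref{eq:main}) and (\ref{eq:two1}).

Finally we consider a lossless gyrator of arbitrary real strength $v$, that is, $\Lambda=v\epsilon$ and $\Lambda'=0$. The perturbation $vV\sigma_2V^T$ is Hermitian, imaginary and of rank two. One finds $T_1=T_2=T\equiv2v^2/(1+v^2)$ and $\gamma=T(2-T)$, so that
\begin{equation}\label{eq:gyr}
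\mathcal F=\frac{1-2T\mu(1-\mu)}{D}+\frac{2T(2-T)(\mu+\mu_1)(\mu+\mu_2)}{D^2},
\end{equation}
with $D=1+T(\mu_1+\mu_2+2\mu_1\mu_2)$. The ordinary fidelity amplitude $f(t)$ of the closed system is the limit of $\hat C[S^{\rm fl}_{ab},S'^{\,\rm fl*}_{ab}]/(T_aT_b)$ for two further antennas $a\ne b$ with $T_a=T_b\to0$ \cite{gor13}. By Eq.~(\ref{eq:factor}),
\begin{equation}\label{eq:closed}
f(t)=2\,\mathcal I[\Pi_0\mathcal F],\qquad \Pi_0=\mu(1-\mu)+\frac12\sum_{k=1,2}\mu_k(1+\mu_k).
\end{equation}
Two limits of this integral are evaluated in Appendix~\ref{app:gyr}. For every fixed $v\neq0$,
\begin{equation}\label{eq:tail}
f(t)\simeq\frac{\pi\,(3+v^2)}{24\,v^2\,t}\qquad(t\to\infty).
\end{equation}
For $v\to0$ and $t\to\infty$ at fixed $\kappa=4v^2t$,
\begin{equation}\label{eq:weak}
f\to\int_0^\infty\frac{\kappa\cosh\theta\;{\rm d}\theta}{(1+\kappa\cosh\theta)^2}
=\frac{1}{1-\kappa^2}-\frac{\kappa^2\operatorname{arcosh}(1/\kappa)}{(1-\kappa^2)^{3/2}},
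\end{equation}
where the last expression is continued analytically to $\kappa\ge1$.

This example shows that the rule (\ref{eq:Teff}) does not extend to nonreciprocal terminations. The real perturbation $vV\sigma_3V^T$ gives the same eigenvalues of $1-AB$ as the gyrator. Its weak-coupling fidelity amplitude, however, is $(1+16v^2t^2)^{-1/2}$ \cite{hoe08,gor13}, which decays at $t\sim1/|v|$, whereas Eq.~(\ref{eq:weak}) decays at $t\sim1/v^2$. The delay is the local counterpart of the fidelity freeze found for global antisymmetric perturbations \cite{sto06,koh11}.

Perturbation theory offers an independent check of Eq.~(\ref{eq:weak}), which is not used in its derivation. The gyrator produces no first-order level shifts. The second-order shift is
\[
\delta E_n=v^2\sum_{m\neq n}\frac{(\psi_{n1}\psi_{m2}-\psi_{n2}\psi_{m1})^2}{E_n-E_m}=\frac{2v^2}{N}\,wk ,
\]
where $\psi_{nj}$ are the eigenvector components at the two antennas. The intensity $w=N(\psi_{n1}^2+\psi_{n2}^2)/2$ is exponentially distributed, and $k$ follows the GOE curvature distribution $\frac12(1+k^2)^{-3/2}$ \cite{zak93}. The average phase factor is thus $\langle e^{-i\kappa wk}\rangle=\int_0^\infty e^{-w}\kappa wK_1(\kappa w)\,{\rm d}w$. Inserting $K_1(x)=\int_0^\infty e^{-x\cosh\theta}\cosh\theta\,{\rm d}\theta$ reproduces Eq.~(\ref{eq:weak}).

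\section{Conclusions}
\label{sec:concl}

We have obtained the two-point $S$-matrix correlations, and hence the coupling fidelity, for any two passive finite-rank perturbations of a GOE cavity. The result is exact in the same sense as the VWZ formula, namely for $N\to\infty$ with a fixed number of channels and energy-independent couplings. For reciprocal terminations the effective transmission coefficient of Ref.~\cite{koe10} becomes the matrix $1-AB$. For nonreciprocal ones the eigenvalues of this matrix no longer suffice, and the channel factor is given by Eq.~(\ref{eq:main}).

The choice $B=A^\dag$ gives the autocorrelation functions of a cavity with localized nonreciprocal elements, including the correlation between $S_{ab}$ and $S_{ba}$. No comparison with measured or simulated data has been made here. The circulator arrangement of Sec.~\ref{sec:results} would allow one, since $A$ can be measured separately.

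\appendix

\section{Derivation of Eq.~(\ref{eq:main})}
\label{app:main}

Let $\|A\|,\|B\|<1$ and $L(A,U)=\sum_{k\ge1}\tr(AU)^k/k$. Then $R_{ab}=\partial L(A,U)/\partial A_{ba}$ and $R'^*_{cd}=\partial L(B,U^\dag)/\partial B_{cd}$. It is therefore enough to prove
\begin{equation}\label{eq:gen}
\hat C[L(A,U),L(B,U^\dag)](t)=4\,\mathcal I[\mathcal F(A,B)-\mathcal F(0,0)].
\end{equation}
Both sides are holomorphic in $A$ and $B$ and may be expanded term by term. On the left, the series for $L$ converges uniformly in $U$, and the Cauchy-Schwarz inequality for cross spectra gives $\int|\hat C[X,Y^*]|\,{\rm d}t\le(\langle|X|^2\rangle\langle|Y|^2\rangle)^{1/2}$. On the right, $\mathcal F$ is holomorphic for $\|A\|\|B\|<1+1/(2t)$, with locally uniform bounds on the support of $\mathcal I$.

We first prove Eq.~(\ref{eq:gen}) for symmetric matrices. We then construct one linear map that extends both sides to general matrices.

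\subsection{Reciprocal terminations}

For symmetric $A$ and $B$ we have $\mathcal F=\mathcal F_0(1-AB)$. For numbers $c_0,c_1$,
\begin{align*}
\delta_A\tr\ln(c_0+c_1AB)&=c_1\tr[\delta A\,B\,(c_0+c_1AB)^{-1}],\\
\delta_A\delta_B\tr\ln(c_0+c_1AB)&=c_0c_1\tr[(c_0+c_1AB)^{-1}\delta A\,(c_0+c_1BA)^{-1}\delta B].
\end{align*}
We apply this with $(c_0,c_1)=(1-\mu,\mu)$ and $(1+\mu_k,-\mu_k)$, at the point $A=B=s=\diag(s_a)$ and for symmetric variations. It gives
\[
\delta_A\delta_B\mathcal F=\mathcal F_0\Big[\sum_{ac}s_as_c\Theta_a\Theta_c\,\delta A_{aa}\delta B_{cc}
+\sum_{ab}\Pi_{ab}\,\delta A_{ab}\delta B_{ab}\Big].
\]
By Eq.~(\ref{eq:VWZ}), the mixed second derivatives of the two sides of Eq.~(\ref{eq:gen}) agree at this point.

Both sides are invariant under $A\to u^TAu$, $B\to u^\dag Bu^*$. For the left side this is Eq.~(\ref{eq:inv}), and on the right side $AB$ undergoes a similarity transformation. Every symmetric $A$ with $\|A\|<1$ has a Takagi factorization $A=u^Tsu$. The mixed derivatives therefore agree whenever $B=A^*$.

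A holomorphic function of $(A,B)$ that vanishes for $B=A^*$ vanishes identically. Thus the two sides differ at most by a function of $A$ plus a function of $B$. Since both vanish for $A=0$ and for $B=0$, they are equal.

\subsection{Extension map}

We use the commuting and anticommuting variables familiar from the supersymmetry method \cite{ver85,zir96}, but only in formal power series. Let $x,y$ be $M$-component vectors of commuting variables and $\chi,\psi$ vectors of Grassmann variables. Put
\[
e_A=\exp(x^TAy+\chi^TA\psi),\qquad q_{ij}=x_iy_j+x_jy_i+\chi_i\psi_j+\chi_j\psi_i .
\]
For symmetric $A$ one has $e_A=\exp(\frac12\tr Aq)$.

The $q_{ij}$ are invariant under the group O(2), generated by $(x,y)\to(e^{i\phi}x,e^{-i\phi}y)$ and $x\leftrightarrow y$, and under SU(2) acting on the doublet $(\xi_1,\xi_2)=(\chi,\psi)$. They are also annihilated by the odd operators
\begin{align*}
Q_1&=\chi\cdot\partial_y+x\cdot\partial_\psi, & \bar Q_1&=\psi\cdot\partial_x-y\cdot\partial_\chi,\\
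Q_2&=\psi\cdot\partial_y-x\cdot\partial_\chi, & \bar Q_2&=-\chi\cdot\partial_x-y\cdot\partial_\psi ,
\end{align*}
where Grassmann derivatives act from the left. Together these transformations generate the supergroup OSp$(2|2)$. The first fundamental theorem of invariant theory for this supergroup \cite{ser01,leh17} states that every polynomial in $x,y,\chi,\psi$ which is invariant under ${\rm O}(2)\times{\rm SU}(2)$ and annihilated by all $Q_m$ and $\bar Q_m$ is a polynomial in the $q_{ij}$.

For nonsymmetric $A$ the series $e_A$ is not invariant. We claim that
\begin{equation}\label{eq:Xi}
\Xi_A=P\,\big(1-\tfrac12Q_1\bar Q_1\big)\,e_A
\end{equation}
is invariant, where $P$ is the average over ${\rm O}(2)\times{\rm SU}(2)$. Correcting a group average by odd generators is the usual way to construct invariant integrals on supergroups \cite{sch05z}. Here the invariance can be verified directly.

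Let $J_0=x\cdot\partial_x-y\cdot\partial_y$ and $J_{mn}=\xi_m\cdot\partial_{\xi_n}-\frac12\delta_{mn}\sum_k\xi_k\cdot\partial_{\xi_k}$. Acting on the variables, one finds
\begin{gather*}
\{Q_m,Q_n\}=\{\bar Q_m,\bar Q_n\}=0,\qquad\{Q_m,\bar Q_n\}=\delta_{mn}J_0-2J_{mn},\\
[J_0,Q_k]=Q_k,\qquad[J_{mn},Q_k]=\delta_{nk}Q_m-\tfrac12\delta_{mn}Q_k,\\
[J_0,\bar Q_k]=-\bar Q_k,\qquad[J_{mn},\bar Q_k]=-\delta_{mk}\bar Q_n+\tfrac12\delta_{mn}\bar Q_k .
\end{gather*}
Hence $Q_1Q_2$, $\bar Q_1\bar Q_2$ and $\Omega=Q_1\bar Q_1+Q_2\bar Q_2$ commute with SU(2). For any $A$ we have $J_0e_A=Q_2e_A=\bar Q_2e_A=0$. The SU(2) average $w$ of $e_A$ therefore satisfies
\[
J_0w=J_{mn}w=Q_mQ_nw=\bar Q_m\bar Q_nw=0,\qquad\Omega w=-\sum_m\bar Q_mQ_mw .
\]
It follows that
\begin{align*}
\bar Q_n\Omega w&=\sum_m(\delta_{mn}J_0-2J_{mn})\bar Q_mw=(-1+3)\,\bar Q_nw,\\
Q_n\Omega w&=-\sum_m(\delta_{mn}J_0-2J_{nm})Q_mw=-(1-3)\,Q_nw .
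\end{align*}
So all generators annihilate $(1-\Omega/2)w$, which is the SU(2) average of $(1-\frac12Q_1\bar Q_1)e_A$. The exchange $x\leftrightarrow y$ only permutes the odd generators up to signs, so averaging over it preserves this property. This proves the claim.

By the fundamental theorem, each Taylor coefficient of $\Xi_A$ of degree $k$ in $A$ is a linear combination of monomials of degree $k$ in the $q_{ij}$. For symmetric $A$ we have $\Xi_A=e_A$, whose Taylor coefficients are nonzero multiples of exactly these monomials. Fix one such linear combination for each coefficient. This defines a linear, degree-preserving map $\mathcal E$ from power series in a symmetric matrix to power series in a general matrix. By construction,
\begin{equation}\label{eq:E}
\mathcal E\big[\varphi(\Xi_A)|_{A=A^T}\big]=\varphi(\Xi_A)
\end{equation}
for every linear functional $\varphi$ on the polynomials in $x,y,\chi,\psi$.

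To make $\Xi_A$ explicit, we use $\bar Q_1e_A=2(\psi^TA^{\rm a}y)e_A$ and $Q_1e_A=2(x^TA^{\rm a}\chi)e_A$. They give
\begin{align}
\big(1-\tfrac12Q_1\bar Q_1\big)e_A
&=\big[1-x^TA^{\rm a}y+\chi^TA^{\rm a}\psi-2(x^TA^{\rm a}\chi)(\psi^TA^{\rm a}y)\big]e_A\nonumber\\
&=\mathcal D_A\big(e^{x^TAy}\,e^{\chi^TA\psi}\big).\label{eq:XiD}
\end{align}
It remains to show that $L$ and $\mathcal F$ are linear functionals of $\Xi$.

\subsection{Extension of the left side}

Let $U$ be unitary and symmetric, and let $h$ be a parameter. Define $\langle\cdots\rangle_h$ by Wick's rule with the contractions $\langle y_ix_j\rangle_h=hU_{ij}$ and $\langle\psi_i\chi_j\rangle_h=U_{ij}$, the other independent contractions being zero. Since $U=U^T$, this functional is invariant under ${\rm O}(2)\times{\rm SU}(2)$, and $P$ may be dropped. With $R_h=(h^{-1}U^{-1}-A)^{-1}$, Eq.~(\ref{eq:XiD}) yields
\begin{align*}
\langle\Xi_A\rangle_h&=\mathcal D_A\big[\det(1-hAU)^{-1}\det(1-AU)\big]\\
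&=\frac{\det(1-AU)}{\det(1-hAU)}\Big[1-\tr A^{\rm a}(R_h-R_1^T)+2\tr(A^{\rm a}R_1^TA^{\rm a}R_h)\Big].
\end{align*}
The resolvent identity
\[
R_h-R_1^T=R_1^T\big[(1-h^{-1})U^{-1}+2A^{\rm a}\big]R_h
\]
reduces the square bracket to $1-(1-h^{-1})\tr(A^{\rm a}R_1^TU^{-1}R_h)$. The trace vanishes at $h=1$, because $R_1^TU^{-1}R_1$ is symmetric. The bracket is thus $1+O((h-1)^2)$, and
\[
\partial_h\langle\Xi_A\rangle_h\big|_{h=1}=\sum_{k\ge1}\tr(AU)^k .
\]
Comparing degrees in Eq.~(\ref{eq:E}), we see that $\mathcal E$ extends each $\tr(AU)^k$ correctly from symmetric to general $A$. The same therefore holds for $L(A,U)$ and for $L(B,U^\dag)$.

\subsection{Extension of the right side}

Take a second, primed set of variables for $\Xi_B$, and write $x,y=(\phi_1\pm i\phi_2)/\sqrt2$. Then
\[
x^TAy=\tfrac12\phi^TA[\sigma_2]\phi,\qquad\chi^TA\psi=\tfrac12\xi^TA[\sigma_3]\,\epsilon\,\xi,
\]
where $\epsilon=i\sigma_2$ acts on the doublet index. The exchange $x\leftrightarrow y$ replaces $\sigma_2$ by $-\sigma_2$ in the first expression. An SU(2) rotation replaces $\sigma_3$ by $\mathbf n\cdot\boldsymbol\sigma$ in the second.

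Define $\langle\cdots\rangle_z$ by Wick's rule with contractions only between the two sets,
\[
\langle\phi_{mi}\phi'_{nj}\rangle_z=z_m\delta_{mn}\delta_{ij},\qquad
\langle\xi_{mi}\xi'_{nj}\rangle_z=\zeta\,\epsilon_{mn}\delta_{ij},\qquad\zeta^2=-\frac{\mu}{1-\mu}.
\]
The standard Gaussian formulas read
\begin{align*}
\big\langle e^{\frac12\phi^TX\phi+\frac12\phi'^TY\phi'}\big\rangle_z&=\det(1-XzYz)^{-1/2},\\
\big\langle e^{\frac12\xi^TX\epsilon\xi+\frac12\xi'^TY\epsilon\xi'}\big\rangle_z&=\det(1-\zeta^2XY)^{1/2},
\end{align*}
for symmetric $X,Y$ in the first line and antisymmetric $X\epsilon,Y\epsilon$ in the second. Reflecting or rotating both sets together only conjugates the matrices under the determinants. The two averages $P$ thus reduce to one relative sign and one relative direction $\mathbf n$, as in Eqs.~(\ref{eq:Phi}) and (\ref{eq:Psi}). With Eq.~(\ref{eq:XiD}) we obtain
\begin{equation}\label{eq:FXi}
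\mathcal F(A,B)=\frac{(1-\mu)^M}{[(1+\mu_1)(1+\mu_2)]^{M/2}}\,\langle\Xi_A\,\Xi'_B\rangle_z .
\end{equation}
By Eq.~(\ref{eq:E}), applying $\mathcal E$ in $A$ and then in $B$ extends $\mathcal F$ correctly.

In each degree $\mathcal E$ is a finite linear combination that does not depend on $U$, $\mu$ or $\mu_k$. It therefore commutes with the ensemble average, the Fourier transform and $\mathcal I$. Applying it in both arguments to Eq.~(\ref{eq:gen}) for symmetric matrices gives Eq.~(\ref{eq:gen}) in general. This completes the derivation.

\section{Derivation of Eqs.~(\ref{eq:two1}) and (\ref{eq:two2})}
\label{app:two}

The functions $\Phi,\Psi$, the operators $\mathcal D_A,\mathcal D_B$ and the numbers $T_1,T_2,\gamma,\alpha\beta$ are unchanged under $A\to g^TAg$, $B\to g^{-1}B(g^{-1})^T$ for any invertible $g$. For generic matrices we may thus take $B^{\rm s}=1$ and $A^{\rm s}=\diag(1-T_1,1-T_2)$. The remaining cases follow by continuity.

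The $4\times4$ matrix in Eq.~(\ref{eq:Phi}) now splits into two $2\times2$ blocks. One has the determinant
\[
1-(1-T_1)z_1^2-(1-T_2)z_2^2\pm2\alpha\beta z_1z_2+z_1^2z_2^2\det(AB)=\frac{D_1\pm\eta}{(1+\mu_1)(1+\mu_2)},
\]
and the other follows from $T_1\leftrightarrow T_2$. The SU(2) average of $e^{\chi^TA\psi}$ is $1+\chi^TA^{\rm s}\psi+\chi_1\psi_1\chi_2\psi_2\det A$. The Grassmann representation of $\Psi$ in Appendix~\ref{app:main} then gives
\[
\Psi=(1-\mu)^2\big[1-\zeta^2\tr(A^{\rm s}B^{\rm s})+\zeta^4\det(AB)\big]=D_0 .
\]
This is Eq.~(\ref{eq:two1}).

Since $\mathcal F(A,B)=\mathcal F(B,A)$, it suffices to prove Eq.~(\ref{eq:two2}) for $\beta=0$. Then $B=1$, $\gamma=\alpha^2$, $\eta=0$ and $\mathcal D_B=1$. Let the subscripts $1,2,\alpha$ on $\Phi$ and $\Psi$ denote derivatives with respect to $T_1,T_2,\alpha$. At a generic diagonal $A^{\rm s}$ we have $\partial\Phi/\partial A_{ij}=-\delta_{ij}\Phi_j+\frac12\epsilon_{ij}\Phi_\alpha$, and likewise for $\Psi$. Equation~(\ref{eq:D}) becomes
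\[
\mathcal F=\Phi\Psi+\alpha(\Phi\Psi_\alpha-\Phi_\alpha\Psi)+2\alpha^2(\Phi_1\Psi_2+\Phi_2\Psi_1)+\alpha^2\Phi_\alpha\Psi_\alpha .
\]
Inserting Eq.~(\ref{eq:two1}) gives $\mathcal F/\Phi=D_0+2\gamma\mu^2+\gamma(N_1/D_1+N_2/D_2)$, where
\begin{align*}
N_1&=\mu_1\mu_2(D_0-2\gamma\mu^2)+\mu\mu_1(1+\mu_2T_2)(1-\mu T_1)+\mu\mu_2(1+\mu_1T_1)(1-\mu T_2)\\
&=(\mu+\mu_1)(\mu+\mu_2)-\mu^2D_1
\end{align*}
and $N_2$ follows from $T_1\leftrightarrow T_2$. This is Eq.~(\ref{eq:two2}).

\section{Derivation of Eqs.~(\ref{eq:tail}) and (\ref{eq:weak})}
\label{app:gyr}

One has $2\mathcal I[\Pi_0]=1$ for all $t>0$ \cite{sto04,gor13}, so Eq.~(\ref{eq:closed}) is an average with respect to a probability measure. We restrict it to $\mu_2<\mu_1$ by symmetry, eliminate $\mu_1=2t-2\mu-\mu_2$, and put $p=1-2\mu$ and $c=\cosh\theta=1+2\mu_2$. For $t\to\infty$ the density converges pointwise to
\[
{\rm d}\nu=\frac{1-p^2}{4(c-p)^2}\,{\rm d}p\,{\rm d}\theta,\qquad|p|<1,\quad\theta>0 .
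\]
With $\ell=\ln[(c+1)/(c-1)]$, for which ${\rm d}\ell/{\rm d}\theta=-2/\sinh\theta$, the required integrals over $p$ are
\begin{gather*}
I_1=\int_{-1}^1\frac{1-p^2}{c-p}\,{\rm d}p=2c-\ell\sinh^2\theta,\qquad
I_2=\int_{-1}^1\frac{1-p^2}{(c-p)^2}\,{\rm d}p=2c\ell-4,\\
I_3=\int_{-1}^1\frac{(1-p^2)^2}{(c-p)^2}\,{\rm d}p=4cI_1-\frac{16}{3}.
\end{gather*}
Since $I_2=2\,{\rm d}(\ell\sinh\theta)/{\rm d}\theta$, the measure $\nu$ has total weight one. By Scheff\'e's lemma the densities then converge in $L^1$. Moreover, Eq.~(\ref{eq:gyr}) implies $0\le\mathcal F\le9/D$, and $D\ge1+T(t-1)$. Hence $\mathcal F$ is bounded, and so is $t\mathcal F$ at fixed $T>0$. Both limits may thus be taken under the integral.

In the weak-coupling limit $2Tt\to\kappa>0$ we have $\mathcal F\to(1+\kappa c)^{-1}+2\kappa(c-p)(1+\kappa c)^{-2}$. Therefore
\[
f\to\frac14\int_0^\infty\!{\rm d}\theta\left[\frac{I_2}{1+\kappa c}+\frac{2\kappa I_1}{(1+\kappa c)^2}\right]
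=\int_0^\infty\!{\rm d}\theta\left[\frac12\frac{\rm d}{{\rm d}\theta}\frac{\ell\sinh\theta}{1+\kappa c}+\frac{\kappa c}{(1+\kappa c)^2}\right].
\]
The total derivative does not contribute, which gives the integral in Eq.~(\ref{eq:weak}). Its value follows by applying $-\kappa\,\partial_\kappa$ to $\int_0^\infty{\rm d}\theta/(1+\kappa c)=\operatorname{arcosh}(1/\kappa)/\sqrt{1-\kappa^2}$.

At fixed $T$ we have instead
\[
t\mathcal F\to\frac{1}{2Tc}\left[1-\frac T2(1-p^2)+(2-T)\frac{c-p}{c}\right].
\]
The integrals of $1/c$, $\ell$, $\ell/c^2$ and $I_1$ over $\theta>0$ are $\pi/2$, $\pi^2/2$, $\pi$ and $\pi^2/4$, respectively. Consequently
\begin{align*}
8T\lim_{t\to\infty}tf(t)&=\int_0^\infty{\rm d}\theta\left[\frac{I_2}{c}-\frac{TI_3}{2c}+(2-T)\frac{I_1}{c^2}\right]\\
&=(\pi^2-2\pi)-\frac T2\Big(\pi^2-\frac{8\pi}{3}\Big)+(2-T)\Big(2\pi-\frac{\pi^2}{2}\Big)
=\frac{2\pi}{3}(3-T).
\end{align*}
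With $T=2v^2/(1+v^2)$ this is Eq.~(\ref{eq:tail}).

\end{document}
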